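\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\NGr}{\mathrm{NGr}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\id}{\mathrm{id}}
\numberwithin{equation}{section}

\begin{document}

\title{Quiver grassmannians, quiver varieties and Taylor's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
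Savage and Tingley identified the lagrangian Nakajima quiver varieties
with varieties of nilpotent submodules of injective modules over the
preprojective algebra. We give a short proof of the strong form of their
theorem, in which the identification is an isomorphism of algebraic
varieties. The definition of an injective hull leads at once to an analog
of Taylor's formula, and this formula is a polynomial inverse to their
map. The argument needs no description of the injective hull.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Nakajima's lagrangian quiver varieties $\fL(v,w)$ give a geometric
construction of the integrable highest weight representations of
symmetric Kac-Moody algebras \cite{Nak94,Nak98}. Their points are
isomorphism classes of pairs $(x,t)$. Here $x$ is a nilpotent action of
the preprojective algebra $\cP$ on a graded space $V$ of dimension $v$,
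and $t$ is a map from $V$ to a graded space $W$ of dimension $w$, subject
to a stability condition. Regard $W$ as a $\cP$-module on which all
arrows vanish, let $q^w$ be its injective hull, and choose a graded
projection $\pi : q^w \to W$. Any nilpotent submodule of $q^w$ of
dimension $v$ then yields such a pair, by restricting $\pi$. The main
theorem of Savage and Tingley
\cite[Theorem~4.4 and Corollary~A.6]{ST} says that these submodules form
a variety $\NGr_\cP(v,q^w)$, and that the resulting map to $\fL(v,w)$ is
an isomorphism.

The proof in \cite{ST} first obtains a homeomorphism, from an inductive
lifting argument and the projectivity of $\fL(v,w)$. It then dualizes to
Lusztig's grassmannians in projective modules \cite{Lus98}, applies
Shipman's theorem on these \cite{Shi10}, and finishes with a lemma of
Kaliman on endomorphisms of varieties \cite{Kal05}. The shortest route we
know in the literature goes instead through a theorem of Reineke
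\cite[Proposition~3.9]{Rei08}, as extended to finite-dimensional algebras
by Fedotov \cite[Theorem~3]{Fed13}. There one builds an injective module
from duals of paths and computes inside it. To reach the theorem above,
one must still truncate $\cP$, identify this model with a part of $q^w$,
and match its projection with $\pi$.

In this paper we show that the model, and hence all of these
comparisons, can be dispensed with. Since $W$ is essential in $q^w$,
there are linear operators $z_a$ on $q^w$, one for each arrow, with
\[
  \id = \pi + \sum_a z_a a.
\]
This plays the role of the fundamental theorem of calculus, and iterating
it gives a Taylor formula. The formula shows at the same time that our
submodules lie in one finite-dimensional space, that an embedding of $V$
is determined by the pair $(x,t)$, and that it depends polynomially on
this pair. The existence of the embedding is a count of dimensions. The
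only geometry involved is the usual atlas of a grassmannian.

The ground field is $\C$. Varieties are reduced, possibly reducible, and
carry the Zariski topology.

Sections~\ref{sec:modules} and~\ref{sec:QVs} contain the definitions, and
the theorem is proved in Section~\ref{sec:main}. In
Section~\ref{sec:ln} we deduce its locally nilpotent and Demazure forms.
Section~\ref{sec:relation} explains what the proof shares with earlier
work and what it omits.

\section{Modules of the preprojective algebra and quiver grassmannians}
\label{sec:modules}

\subsection{Nilpotent modules} \label{subsec:nilpotent}

Let $Q=(Q_0,Q_1)$ be a finite quiver without loops. Its double $\tilde Q$
has an additional reversed arrow $\bar a$ for each $a \in Q_1$. The
\emph{preprojective algebra} $\cP$ is the path algebra of $\tilde Q$
modulo the ideal generated by $\sum_{a \in Q_1}(a\bar a-\bar a a)$. From
now on, ``arrow'' means arrow of $\tilde Q$ and ``graded'' means
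$Q_0$-graded. The trivial paths span a subalgebra $\cP_0$, whose modules
are the graded vector spaces. We write $s^i$ for the one-dimensional
module at the vertex $i$, on which all arrows act by zero.

A \emph{word} of length $|\beta|=l$ is any sequence
$\beta=a_l \cdots a_1$ of arrows. It acts on modules as the corresponding
product in $\cP$, and the empty word acts as the identity. Let
$\cP_{\ge k}$ be the two-sided ideal generated by the words of length
$k$. A module is \emph{nilpotent} if some $\cP_{\ge k}$ kills it.

Fix $v,w \in \N Q_0$ and a graded space $V$ of dimension $v$. Put
$n=\sum_i v_i$ and $\GL_V=\prod_i \GL(V_i)$. If $M$ is a nilpotent module
of graded dimension $v$, refine the chain
$M \supseteq \cP_{\ge 1}M \supseteq \cP_{\ge 2}M \supseteq \cdots$ to a
complete flag of graded subspaces. The arrows send each member of the
flag into the next smaller one. Hence $\cP_{\ge n}M=0$, and $M$ has a
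composition series consisting of $v_i$ factors $s^i$ for each $i$.

\subsection{Injective hulls}

Let $W=\bigoplus_i (s^i)^{\oplus w_i}$, and let $q^w \supseteq W$ be its
injective hull among all $\cP$-modules. This means that the functor
$\Hom_\cP(-,q^w)$ is exact and that $W$ is \emph{essential}: the only
submodule of $q^w$ meeting $W$ in zero is zero. Fix any graded linear map
$\pi : q^w \to W$ that is the identity on $W$. For $k \ge 0$ we have the
submodule
\[
  q^w_k=\{u \in q^w \mid \cP_{\ge k}\,u=0\}.
\]

\subsection{Quiver grassmannians} \label{subsec:QG}

\begin{Definition}[Quiver grassmannian]
For a $\cP$-module $E$, let $\Gr_\cP(v,E)$ be the set of its submodules
of graded dimension $v$, and $\NGr_\cP(v,E)$ the subset of nilpotent
ones. Let $\widehat{\Gr}_\cP(v,E)$ and $\widehat{\NGr}_\cP(v,E)$ be the
sets of injective graded linear maps $\gamma : V \to E$ whose images
belong to these respective sets. The group $\GL_V$ acts on them by
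$g \cdot \gamma=\gamma g^{-1}$.
\end{Definition}

Suppose $E$ is finite-dimensional. Then $\Gr_\cP(v,E)$ is a closed
subvariety of $\prod_i \Gr(v_i,E_i)$, and $\widehat{\Gr}_\cP(v,E)$ is a
locally closed subvariety of $\Hom_{\cP_0}(V,E)$. The latter is covered
by the open sets
\[
  O_p=\{\gamma \in \widehat{\Gr}_\cP(v,E) \mid p\gamma \in \GL_V\},
  \qquad p \in \Hom_{\cP_0}(E,V).
\]
These lie over the standard charts of the grassmannians. The map
$\gamma \mapsto (\gamma(V),p\gamma)$ identifies $O_p$ with
$\{U \in \Gr_\cP(v,E) \mid U \cap \ker p=0\} \times \GL_V$, with inverse
$(U,g) \mapsto (p|_U)^{-1}g$. Thus $\gamma \mapsto \gamma(V)$ is a
locally trivial principal bundle, and in particular $\Gr_\cP(v,E)$ is the
geometric quotient of $\widehat{\Gr}_\cP(v,E)$ by $\GL_V$.

\section{Quiver varieties} \label{sec:QVs}

Let $\Lambda(V)$ be the set of tuples $x=(x_a)$, with one linear map
$x_a : V_i \to V_j$ for each arrow $a : i \to j$, that make $V$ a
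nilpotent $\cP$-module. We call this module $V^x$. We view each $x_a$ as
an endomorphism of $V$ and write $x_\beta=x_{a_l} \cdots x_{a_1}$. The
set $\Lambda(V)$ is an affine variety, cut out by the preprojective
relation and the equations $x_\beta=0$ for $|\beta|=n$.

\begin{Definition}[Lagrangian Nakajima quiver variety]
A pair $(x,t) \in \Lambda(V) \times \Hom_{\cP_0}(V,W)$ is \emph{stable}
if $\ker t$ contains no nonzero submodule of $V^x$. The stable pairs form
an open subvariety $\Lambda(V,W)^\st$, on which $\GL_V$ acts by
$g \cdot (x,t)=(gxg^{-1},tg^{-1})$. Its geometric quotient is denoted
$\fL(v,w)$.
\end{Definition}

The openness of stability and the existence of the quotient are well
known, but both also come out of the proof below.

\section{Quiver varieties as quiver grassmannians} \label{sec:main}

Everything rests on the following identity.

\begin{Proposition}[Taylor's formula] \label{prop:taylor}
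There are linear endomorphisms $z_\beta$ of $q^w$, indexed by words, such
that for all $k \ge 0$,
\begin{equation} \label{eq:taylor}
  u=\sum_{|\beta|<k} z_\beta\,\pi(\beta u), \qquad u \in q^w_k.
\end{equation}
In particular, $q^w_k$ lies in $\sum_{|\beta|<k} z_\beta(W)$, and so it
is finite-dimensional.
\end{Proposition}

\begin{proof}
If all arrows kill $u \in q^w$, then they also kill $u'=u-\pi u$. So the
submodule $\cP u'=\cP_0u'$ lies in $\ker \pi$, and it is zero because $W$
is essential. Thus $\id-\pi$ vanishes on the kernel of the linear map
$q^w \to \bigoplus_a q^w$, $u \mapsto (au)_a$, and therefore factors
through this map. That is, there are linear endomorphisms $z_a$ of $q^w$
with
\begin{equation} \label{eq:ftc}
  u=\pi u+\sum_a z_a(au), \qquad u \in q^w.
\end{equation}
For $\beta=a_l \cdots a_1$ put $z_\beta=z_{a_1} \cdots z_{a_l}$, the
empty product being $\id$. Substituting \eqref{eq:ftc} into itself
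repeatedly gives
\[
  u=\sum_{|\beta|<k} z_\beta\,\pi(\beta u)
    +\sum_{|\beta|=k} z_\beta(\beta u),
\]
and the last sum vanishes for $u \in q^w_k$.
\end{proof}

By Section~\ref{subsec:nilpotent}, we have
\[
  \NGr_\cP(v,q^w)=\Gr_\cP(v,q^w_n), \qquad
  \widehat{\NGr}_\cP(v,q^w)=\widehat{\Gr}_\cP(v,q^w_n).
\]
Since $q^w_n$ is finite-dimensional, both sets are algebraic varieties.
These are the variety structures used in \cite{ST}.

\begin{Theorem}[{\cite[Theorem~4.4 and Corollary~A.6]{ST}}]
\label{thm:main}
For every choice of $v$, $w$ and $\pi$, the map
\[
  \iota : \widehat{\NGr}_\cP(v,q^w) \to \Lambda(V,W)^\st, \qquad
  \gamma \mapsto \big((\gamma^{-1}a\gamma)_a,\ \pi\gamma\big),
\]
is a $\GL_V$-equivariant isomorphism of algebraic varieties, with inverse
\begin{equation} \label{eq:Gamma}
  \Gamma(x,t)=\sum_{|\beta|<n} z_\beta\,t\,x_\beta.
\end{equation}
It induces an isomorphism of algebraic varieties
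$\bar\iota : \NGr_\cP(v,q^w) \to \fL(v,w)$.
\end{Theorem}

\begin{proof}
Let $x \in \Lambda(V)$. A module homomorphism $\gamma : V^x \to q^w$
takes values in $q^w_n$ and satisfies $\beta\gamma=\gamma x_\beta$. So
\eqref{eq:taylor} gives
\begin{equation} \label{eq:recover}
  \gamma=\Gamma(x,\pi\gamma).
\end{equation}
Hence the linear map
\[
  \Hom_\cP(V^x,q^w) \to \Hom_{\cP_0}(V,W), \qquad
  \gamma \mapsto \pi\gamma,
\]
is injective. Its target has dimension $\sum_i v_iw_i$. So does its
source, because $\Hom_\cP(-,q^w)$ is exact, $V^x$ has $v_i$ composition
factors $s^i$, and $\Hom_\cP(s^i,q^w)=\Hom_\cP(s^i,W)$ has dimension
$w_i$. The map is therefore bijective. By \eqref{eq:recover}, this means
that for every $t$,
\begin{equation} \label{eq:exists}
  \Gamma(x,t) \in \Hom_\cP(V^x,q^w) \quad \text{and} \quad
  \pi\,\Gamma(x,t)=t.
\end{equation}

By \eqref{eq:exists}, the kernel of $\Gamma(x,t)$ is a submodule of $V^x$
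lying in $\ker t$. By \eqref{eq:Gamma}, it contains every such submodule.
So $\Gamma(x,t)$ is injective exactly when $(x,t)$ is stable.

Now if $\gamma \in \widehat{\NGr}_\cP(v,q^w)$, then \eqref{eq:recover}
says that $\Gamma(\iota(\gamma))=\gamma$, and so $\iota(\gamma)$ is
stable. Conversely, if $(x,t)$ is stable, then \eqref{eq:exists} says
that $\Gamma(x,t) \in \widehat{\NGr}_\cP(v,q^w)$ and
$\iota(\Gamma(x,t))=(x,t)$. Thus $\iota$ and $\Gamma$ are inverse
bijections. Both are morphisms: the matrix entries of $\Gamma(x,t)$ are
polynomials in $(x,t)$, and on $O_p$ we have
$\gamma^{-1}a\gamma=(p\gamma)^{-1}pa\gamma$.

Finally, $\iota(\gamma g^{-1})=g \cdot \iota(\gamma)$ for $g \in \GL_V$.
So $\iota$ identifies the geometric quotients of its source and target.
The first is $\NGr_\cP(v,q^w)$ by Section~\ref{subsec:QG}, and the second
is $\fL(v,w)$ by definition.
\end{proof}

\begin{Example}[Type $A_2$]
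Let $Q$ consist of one arrow $a : 1 \to 2$, and let $v=w=(1,1)$. The
module $q^w$ has basis $u_i,u_i'$ at the vertex $i$, where $u_1,u_2$ span
$W$, $au_1'=u_2$ and $\bar a u_2'=u_1$. If $\pi$ kills $u_1'$ and $u_2'$,
then $z_au_2=u_1'$ and $z_{\bar a}u_1=u_2'$. The image of $\Gamma(x,t)$
is spanned by
\[
  t_1u_1+t_2x_a\,u_1' \quad \text{and} \quad
  t_2u_2+t_1x_{\bar a}\,u_2'.
\]
Since $x_ax_{\bar a}=0$, we recover the familiar description of
$\fL(v,w)$ as two projective lines meeting in a point.
\end{Example}

\section{Locally nilpotent modules and Demazure quiver grassmannians}
\label{sec:ln}

The theorem also appears in \cite{ST} in a second form. A module is
\emph{locally nilpotent} if each of its elements is killed by some
$\cP_{\ge k}$. Put $\tilde q^w=\bigcup_k q^w_k$.

\begin{Corollary}
The module $\tilde q^w$ is the injective hull of $W$ among locally
nilpotent modules, and $\bar\iota$ is an isomorphism of varieties from
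$\Gr_\cP(v,\tilde q^w)$ to $\fL(v,w)$.
\end{Corollary}

\begin{proof}
Every homomorphism from a locally nilpotent module to $q^w$ lands in
$\tilde q^w$, so $\Hom_\cP(-,\tilde q^w)$ is exact on such modules. Also
$W$ is essential in $\tilde q^w$, since it is essential in $q^w$. A
finite-dimensional submodule of $q^w$ is nilpotent exactly when it lies
in $\tilde q^w$, so $\Gr_\cP(v,\tilde q^w)=\NGr_\cP(v,q^w)$.
\end{proof}

Any graded projection $\tilde q^w \to W$ extends to $q^w$, so the
corollary holds for all such projections.

\begin{Remark}[Demazure quiver varieties]
Let $\sigma$ be an element of the Weyl group of $Q$, let
$\lambda=\sum_i w_i\omega_i$, and define $v^\sigma$ by
$\lambda-\sigma\lambda=\sum_i v^\sigma_i\alpha_i$. Here $\omega_i$ and
$\alpha_i$ are the fundamental weights and simple roots. Savage
\cite[Proposition~5.1]{Sav06} showed that $\fL(v^\sigma,w)$ is a single
point. The \emph{Demazure quiver variety}
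$\fL_\sigma(v,w) \subseteq \fL(v,w)$ consists of the classes of
subrepresentations of a pair representing this point. By
Theorem~\ref{thm:main}, we may take this pair to be a submodule
$q^{w,\sigma}$ of $q^w$ together with the restriction of $\pi$. Hence
$\bar\iota$ restricts to an isomorphism
$\Gr_\cP(v,q^{w,\sigma}) \cong \fL_\sigma(v,w)$.

Moreover, it is a consequence of \cite[Proposition~6.1]{Sav06} that for
each $v$ there is a $\sigma$ with $\fL_\sigma(v,w)=\fL(v,w)$. So
$\tilde q^w$ is the union of the $q^{w,\sigma}$, which is how this module
is introduced in \cite{ST}.
\end{Remark}

\section{Relation to earlier constructions} \label{sec:relation}

\subsection{Grassmannian realizations}

The idea of recording a stable pair by the maps $tx_\beta$ is not new.
For a single operator $x$, these maps form Kalman's observability matrix.
For quivers, they are the components of the map used by Reineke
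\cite{Rei08} and Fedotov \cite{Fed13}, which is dual to that of Lusztig
\cite{Lus98} and Shipman \cite{Shi10}. Our description of
$\ker\Gamma(x,t)$ and our use of the charts $O_p$ follow
\cite[\S3.2]{Rei08}. The bijectivity of $\gamma \mapsto \pi\gamma$ is
contained in \cite[Proposition~4.1]{ST}, where it is proved by extending
and correcting maps along the socle filtration. The dimension count that
we use for it is a standard property of injective hulls.

The difference lies in where the maps $tx_\beta$ are assembled. The
method of Reineke and Fedotov places them in the module
$J=\Hom_{\cP_0}(A,W)$, where $A=\cP/\cP_{\ge n}$. To prove
Theorem~\ref{thm:main} in that way, one shows that
\begin{enumerate}
  \item the resulting map $V^x \to J$ respects the module structures,
  \item $J$ is an injective hull of $W$ over $A$,
  \item $q^w_n$ is one as well, so that $q^w_n \cong J$, and
  \item this isomorphism can be chosen to carry $\pi$ to evaluation
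  at $1$.
\end{enumerate}
In our proof the operators $z_\beta$ assemble the maps $tx_\beta$ inside
$q^w$ itself, for the given $\pi$. Neither $A$ nor $J$ appears, and the
four steps give way to \eqref{eq:ftc} and the dimension count.

Sections~\ref{sec:modules}--\ref{sec:main} use nothing about the form of
the preprojective relation. They apply unchanged to the path algebra of
any finite quiver, loops allowed, modulo any ideal contained in the one
generated by the arrows. In particular they also prove the theorems of
Reineke and Fedotov over $\C$. Like \cite{ST}, we have dealt with
varieties; the result of \cite{Shi10} also compares scheme structures.

\subsection{Taylor's formula}

For the path algebra of a single loop $a$, with $W=\C$, the module
$\tilde q^w$ is $\C[X]$ with $a$ acting as $d/dX$. Take $\pi$ to be
evaluation at $0$ and $z_a$ to be integration from $0$. Then
\eqref{eq:ftc} is the fundamental theorem of calculus, and
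\eqref{eq:taylor} is the Taylor expansion of a polynomial. The formal
passage from the first identity to the second is classical. It appears in
Fox's free differential calculus \cite{Fox53} and in
Przeworska-Rolewicz's theory of right invertible operators \cite{PR73}.
Our contribution is the observation that an essential extension of $W$
automatically satisfies such an identity, and that the resulting
expansion inverts the map of Savage and Tingley.

\end{document}
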